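\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Pc}{\mathfrak{P}}
\newcommand{\Qc}{\mathfrak{Q}}
\newcommand{\Lc}{\mathfrak{L}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\isomto}{\xrightarrow{\sim}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{NU}{Neukirch-Uchida}
\newtheorem*{Ho}{Hoshi}
\newtheorem*{Sh}{Shimizu}
\newtheorem*{ThmA}{Relative pro-$p$ Hom-Form}
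\newtheorem*{ThmB}{Pointed pro-$p$ Isom-Form for Totally Real Fields}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Relative and Pointed Forms of Pro-$p$ Birational Anabelian Geometry for Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimizu proved a \textbf{relative} version of the Neukirch-Uchida theorem for maximal pro-$p$ Galois groups, provided that $p=2$ or that one of the two fields has a complex prime. We prove it for all number fields and all $p$. Our theorem applies to every homomorphism, open or not, into the Galois group of a $p$-closed extension, and it asks for compatibility only with the Dirichlet characters of order $p$. We then show that, for odd $p$, a totally real field is determined by its maximal pro-$p$ Galois group together with one decomposition group above $p$.
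\end{abstract}

\section*{Notation and Definitions}
\begin{itemize}
\item We fix a prime number $p$ and an algebraic closure $\Qb$ of $\Q$. Number fields and their algebraic extensions are subfields of $\Qb$.
\item Homomorphisms of profinite groups are continuous, and subgroups are closed.
\item $G(\Omega/F)$ is the group of a Galois extension $\Omega/F$, and $G_F$ is the absolute Galois group of $F$. We write $F(p)$ for the maximal pro-$p$ extension of $F$, and $G_F(p)=G(F(p)/F)$.
\item A field is $p$-closed if it has no cyclic extension of degree $p$. A $p$-closed field $\Omega\subseteq\Qb$ contains $F(p)$ for each of its subfields $F$.
\item $H^1(G)=\Hom(G,\F_p)$ and $H^1(F)=H^1(G_F)$. If $\Omega/F$ is Galois and $\Omega$ is $p$-closed, then $H^1(F)=H^1(G(\Omega/F))$. An element of $H^1(\Q)$ is viewed, by restriction, as a character of each of these groups.
\item Primes are non-archimedean unless we say otherwise. A prime $v$ of a number field $K$ is \emph{wild} if it divides $p$, and \emph{tame} if not. It is \emph{visible} if $\mu_p\subset K_v$. Its norm is $Nv$. We use the same words, and the same norm, for the primes of $K(p)$ above $v$.
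\item For a prime $\p$ of $K(p)$, $D_\p$ and $I_\p$ are the decomposition and inertia groups in $G_K(p)$, and $\Fr_\p\in D_\p$ is a lift of the Frobenius.
\item Density means Dirichlet density.
\item Let $L$ be a number field, $\rho:L\inj\Qb$ an embedding and $\eta\in H^1(L)$. We define $\eta^\rho\in H^1(\rho(L))$ by $\eta^\rho(g)=\eta(\tilde\rho^{-1}g\tilde\rho)$, where $\tilde\rho\in G_\Q$ is any extension of $\rho$.
\item $\LL\subset\C_p$ is the $\Q$-vector space spanned by the numbers $\log_p\alpha$, where $\alpha\in\C_p$ is algebraic over $\Q$ and $|\alpha|=1$. For such an $\alpha$, $\log_p\alpha=0$ only if $\alpha$ is a root of unity.
\end{itemize}

\section*{Introduction}

An embedding of number fields gives rise to a homomorphism of absolute Galois groups in the opposite direction. The starting point of birational anabelian geometry is the following converse for isomorphisms (\cite{Neu}, \cite{UchidaIsom}):
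\begin{NU}
Let $K$ and $L$ be number fields. Every isomorphism $G_K\isomto G_L$ has the form $g\mapsto\tau^{-1}g\tau$ for a unique $\tau\in G_\Q$, and $\tau(L)=K$.
\end{NU}
Uchida \cite{UchidaHom} conjectured the analogous statement for open homomorphisms, and proved it under a local condition. Versions for $m$-step solvable quotients are due to Sa\"idi and Tamagawa \cite{ST} for isomorphisms, and to Corato and Sa\"idi \cite{CS} for homomorphisms satisfying a local condition. Hoshi \cite{Hoshi} proved a relative form of the conjecture, that is, a form over $G_\Q^{\ab}$:
\begin{Ho}
An open homomorphism between the Galois groups of solvably closed Galois extensions of number fields comes from an embedding of fields if and only if it is compatible with the cyclotomic characters.
\end{Ho}
A proof of the full conjecture appears in the recent preprint \cite{OAI}; see \cite{Mao} for $m$-step quotients.

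These results concern Galois groups whose order is divisible by every prime number, as do those of Karshon and Shusterman \cite{KS} on pro-$p$-by-cyclotomic and tame quotients. For the group $G_K(p)$, Shimizu (\cite{Shi1}, Theorem B) obtained a relative theorem:
\begin{Sh}
Let $\sigma:G_K(p)\isomto G_L(p)$ be an isomorphism which commutes with the restriction maps to the maximal abelian pro-$p$ quotient of $G_\Q$. Assume that $p=2$, or that $K$ or $L$ has a complex prime. Then $\sigma$ comes from a unique isomorphism $L(p)\isomto K(p)$ taking $L$ to $K$.
\end{Sh}
He proves the same for the maximal pro-$\mathcal C$ quotients attached to any nontrivial full class $\mathcal C$ of finite groups, again excluding totally real fields when the groups in $\mathcal C$ have odd order. In \cite{Shi2} he removes the compatibility hypothesis, assuming the weak $p$-adic Schanuel conjecture. He reports there that OpenAI has announced a proof of this conjecture, and he announces an unconditional result for fields containing $\mu_p$.

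Totally real fields with $p$ odd, among them $\Q$, are left out of all these statements. The complex prime is used to provide $\Z_p$-extensions other than the cyclotomic one, and Leopoldt's conjecture asserts that a totally real field has none.

The aim of this paper is to treat the missing case. We first settle the relative problem for all number fields, and for arbitrary homomorphisms. We say that a homomorphism $G_K(p)\to G_L(p)$ \emph{respects} a tame visible prime if it embeds its decomposition group into a decomposition group with the same residue characteristic. Our first main result is the following (see Theorem \ref{Main}):
\begin{ThmA}
Let $K$ and $L$ be number fields, $\Omega/L$ a Galois extension with $\Omega$ $p$-closed, and $\sigma:G_K\to G(\Omega/L)$ a homomorphism. The following are equivalent:
\begin{enumerate}
\item There is an embedding $\tau:\Omega\inj\Qb$ with $\tau\sigma(g)=g\tau$ for all $g\in G_K$.
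\item There is an open subgroup of $G_K$ on which $\chi\circ\sigma=\chi$ for all $\chi\in H^1(\Q)$.
\item The induced homomorphism $G_K(p)\to G_L(p)$ respects a set of primes of $K$ of positive upper density.
\end{enumerate}
In this case $\tau$ is unique, $\tau(L)\subseteq K$, and $\sigma$ is open.
\end{ThmA}
This contains Hoshi's theorem, and Shimizu's relative theorem for every $\mathcal C$ without the hypothesis on complex primes. The proof does not use Uchida's group ring construction or $\Z_p$-extensions. We compare Frobenius elements to show that an open subgroup of $G_K$ is covered by finitely many subgroups, indexed by the embeddings of $L$. One of these subgroups must be open, and this singles out the embedding.

Our second main result needs no compatibility over $\Q$. The only extra datum is one decomposition group above $p$, and a small part of it is enough (see Theorem \ref{MainReal}):
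\begin{ThmB}
Let $p$ be odd, let $K$ and $L$ be number fields, one of which is totally real, and let $\sigma:G_K(p)\isomto G_L(p)$ be an isomorphism. Assume that $\sigma(D_\Pc)\cap D_\Qc$ is not procyclic for some wild primes $\Pc$ of $K(p)$ and $\Qc$ of $L(p)$. Then there is a unique isomorphism $\tau:L(p)\isomto K(p)$ with $\sigma(g)=\tau^{-1}g\tau$ for all $g$, and $\tau(L)=K$.
\end{ThmB}
Here we recover residue characteristics by Waldschmidt's theorem on matrices of $p$-adic logarithms. That theorem was used for this purpose by Takahashi and by Shimizu (see the introduction of \cite{Shi2}). We apply it to twisted Kummer classes, which over a totally real field are determined, up to torsion, by their divisors.

Neither result depends on a conjecture. We do not decide whether $G_K(p)$ alone, with no extra datum, determines every totally real field $K$ (cf. Remark \ref{Open}).

\section{Structure of the maximal pro-$p$ Galois group}

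We begin with the known facts on $G_K(p)$ which we need, and with a lemma on characters. By a Demu\v{s}kin group we mean a pro-$p$ Poincar\'e duality group of dimension $2$.

\begin{proposition}\label{Structure}
Let $K$ be a number field, $\p$ a prime of $K(p)$, and $v$ the prime of $K$ below it.
\begin{enumerate}
\item The natural map $G_{K_v}(p)\to D_\p$ is an isomorphism.
\item Let $\p$ be tame. If it is not visible, then $I_\p=1$. If it is visible, then $I_\p\cong\Z_p$, $D_\p/I_\p\cong\Z_p$, and $\Fr_\p$ acts on $I_\p$ by the $N\p$-th power. In the latter case $D_\p$ is a Demu\v{s}kin group of rank $2$ in which $I_\p$ is its own centraliser.
\item Let $\p$ be wild, and $n=[K_v:\Q_p]$. If $\p$ is not visible, then $D_\p$ is a free pro-$p$ group of rank $n+1$. If it is visible, then $D_\p$ is a Demu\v{s}kin group of rank $n+2$.
\item Every Demu\v{s}kin subgroup of $G_K(p)$ is contained in the decomposition group of a unique prime, and this prime is visible.
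\item If $p$ is odd or $K$ is totally imaginary, then $G_K(p)$ is torsion-free.
\end{enumerate}
\end{proposition}
\begin{proof}
For 1 and 4 see \cite{Shi2}, Lemma 1.1 and Proposition 1.3. These statements are unconditional, and 4 rests on the Brauer group argument of \cite{Neu}. For 2 and 3 see \cite{NSW}, (7.5.9) and (7.5.11); the action of $D_\p/I_\p$ on $I_\p$ is faithful because $N\p$ is not a root of unity. In the situation of 5, $G_K(p)$ has cohomological dimension at most $2$, by \cite{NSW}, (8.3.18) and (10.4.8).
\end{proof}

\begin{proposition}\label{GW}
For a finite set $S$ of primes of a number field $K$, the map $H^1(K)\to\prod_{v\in S}H^1(K_v)$ is surjective.
\end{proposition}
\begin{proof}
This is the Grunwald-Wang theorem (\cite{NSW}, IX, \S2), which has no exceptional case in prime exponent.
\end{proof}

The next lemma says that characters of order $p$ distinguish the embeddings of a number field. Characters with independent conjugates are used in a similar way in \cite{CSLMS}.

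\begin{lemma}\label{Separate}
Let $\rho,\rho':L\inj\Qb$ be embeddings of a number field. Assume that there is an open subgroup $U$ of $G_{\rho(L)}\cap G_{\rho'(L)}$ on which $\eta^\rho=\eta^{\rho'}$ for all $\eta\in H^1(L)$. Then $\rho=\rho'$.
\end{lemma}
\begin{proof}
Take a finite Galois extension $M/\Q$ with $L(\mu_p)\subseteq M$ and $G_M\subseteq U$. Let $l\neq p$ be a prime number which splits completely in $M$, and $\Lc$ a prime of $\Qb$ above $l$. Then $\rho\mapsto\rho^{-1}\Lc$ is a bijection from the embeddings of $L$ to the primes of $L$ above $l$, and these primes are visible. If $\rho\neq\rho'$, Proposition \ref{GW} gives $\eta\in H^1(L)$ which is ramified at $\rho^{-1}\Lc$ and unramified at $\rho'^{-1}\Lc$. The inertia group of $\Lc$ in $G_\Q$ lies in $U$. On this group $\eta^\rho$ is non-zero and $\eta^{\rho'}$ is zero, a contradiction.
\end{proof}

\section{Construction of a mapping of primes}

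In this section $K$ and $L$ are number fields, and $\sigma:G_K(p)\to G_L(p)$ is a homomorphism. We obtain a map of primes from the injectivity of $\sigma$ on subgroups of the form $\Z_p\rtimes\Z_p$. This technique is used in \cite{UchidaHom}, Section 1, and in \cite{CS}, Sections 2 and 3.

\begin{lemma}\label{Injective}
Let $\p$ be a tame visible prime of $K(p)$. If $\sigma$ is injective on $I_\p$, then it is injective on $D_\p$. This applies when $G_L(p)$ is torsion-free and $\sigma(I_\p)\neq1$.
\end{lemma}
\begin{proof}
A normal subgroup of $D_\p$ which meets $I_\p$ trivially centralises $I_\p$. It is therefore contained in $I_\p$, and so is trivial. For the second assertion, note that every proper quotient of $\Z_p$ is finite.
\end{proof}

\begin{proposition}\label{Theta}
Let $\p$ be a tame visible prime of $K(p)$ such that $\sigma$ is injective on $D_\p$. There is a unique prime $\q$ of $L(p)$ with $\sigma(D_\p)\subseteq D_\q$. It is tame and visible, $\sigma(I_\p)\subseteq I_\q$, and
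\[\sigma(\Fr_\p)\equiv\Fr_\q^{\lambda}\pmod{I_\q},\qquad\lambda=\frac{\log_pN\p}{\log_pN\q}\in\Z_p.\]
\end{proposition}
\begin{proof}
The group $H=\sigma(D_\p)$ is Demu\v{s}kin of rank $2$. By Proposition \ref{Structure} it lies in a unique $D_\q$, and $\q$ is visible. Restriction from a Demu\v{s}kin group to a proper open subgroup is zero on $H^2(-,\F_p)$, so subgroups of infinite index have trivial $H^2$. Hence $H$ is open in $D_\q$. If $\q$ were wild, $H$ would have rank at least $3$. Thus $\q$ is tame.

The image of $I_\p$ in $D_\p^{\ab}$ is finite and $D_\q/I_\q\cong\Z_p$, so $\sigma(I_\p)\subseteq I_\q$. Write $\sigma(\Fr_\p)\equiv\Fr_\q^\lambda$ with $\lambda\in\Z_p$. Comparing the actions of both sides on $\sigma(I_\p)$ gives $N\p=(N\q)^\lambda$ in $\Z_p^\times$.
\end{proof}

\begin{definition}\label{Respect}
In the situation of Proposition \ref{Theta} we put $\theta(\p)=\q$. We say that $\sigma$ \emph{respects} $\p$ if $\theta(\p)$ is defined and has the same residue characteristic as $\p$. Since $\theta(g\p)=\sigma(g)\theta(\p)$, this depends only on the prime of $K$ below $\p$, to which we apply the same term.
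\end{definition}

\begin{definition}\label{CondC}
We say that $\sigma$ satisfies condition $(C)$ if the subgroup
\[\{\chi\circ\sigma-\chi\mid\chi\in H^1(\Q)\}\]
of $H^1(K)$ is finite. We use the same definition for a homomorphism between the Galois groups of any $p$-closed Galois extensions of $K$ and $L$.
\end{definition}

\begin{remark}\label{Virtual}
Condition $(C)$ says that all the characters $\chi\circ\sigma-\chi$ vanish on one open subgroup. It therefore holds for $\sigma$ if and only if it holds for a restriction of $\sigma$ to open subgroups. It depends only on the induced map of maximal pro-$p$ quotients. If it holds for an isomorphism, it holds for the inverse.
\end{remark}

\begin{proposition}\label{CtoPrimes}
Assume that $\sigma$ satisfies $(C)$ and that $G_L(p)$ is torsion-free. Then, for all but finitely many prime numbers $l\equiv1\pmod p$, $\sigma$ respects every prime of $K$ above $l$.
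\end{proposition}
\begin{proof}
Let $M/K$ be the finite extension cut out by the characters $\chi\circ\sigma-\chi$. Take $l\equiv1\pmod p$ unramified in $M$, and a prime $\p$ of $K(p)$ above $l$. Let $\chi_l\in H^1(\Q)$ cut out the subfield of degree $p$ of $\Q(\mu_l)$. On $I_\p$ we have $\chi_l\circ\sigma=\chi_l\neq0$. By Lemma \ref{Injective} the prime $\q=\theta(\p)$ is defined, and $\chi_l$ is non-zero on $I_\q$. As $\chi_l$ is unramified at the primes other than $l$, the prime $\q$ lies above $l$.
\end{proof}

For the converse, far fewer primes are needed.

\begin{definition}\label{Large}
A set $S$ of primes of $K$ is \emph{$p$-large} if only finitely many $\eta\in H^1(K)$ have trivial image in $H^1(K_v)$ for all but finitely many $v\in S$.
\end{definition}

\begin{remark}\label{Density}
If there are $r$ independent characters as in the definition, almost all primes of $S$ split completely in an abelian extension of degree $p^r$. The upper density of $S$ is then at most $p^{-r}$. Hence every set of positive upper density is $p$-large.
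\end{remark}

\begin{proposition}\label{PrimestoC}
If $\sigma$ respects a $p$-large set of primes, then it satisfies $(C)$.
\end{proposition}
\begin{proof}
Let $\chi\in H^1(\Q)$. Let $\p$ be respected by $\sigma$, of residue characteristic $l$, and assume that $\chi$ is unramified at $l$. Write $\q=\theta(\p)$, $N\p=l^e$ and $N\q=l^f$. By Proposition \ref{Theta}, both $\chi$ and $\chi\circ\sigma$ vanish on $I_\p$, and $\lambda f=e$. Therefore
\[\chi(\sigma(\Fr_\p))=\lambda f\,\chi(\Fr_l)=e\,\chi(\Fr_l)=\chi(\Fr_\p).\]
So $\chi\circ\sigma-\chi$ is locally trivial at all but finitely many of the primes respected by $\sigma$. By assumption there are only finitely many such characters.
\end{proof}

\section{Existence in the relative Hom-Form}

We first find an embedding which accounts for the effect of $\sigma$ on characters of order $p$.

\begin{proposition}\label{Abelian}
Let $\sigma:G_K\to G_L(p)$ satisfy $(C)$, and assume that $G_L(p)$ is torsion-free. There is a unique embedding $\rho:L\inj\Qb$ with the following property: on some open subgroup of $G_K\cap G_{\rho(L)}$ we have $\eta\circ\sigma=\eta^\rho$ for all $\eta\in H^1(L)$.
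\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{Separate}. Let $M$ be a finite Galois extension of $\Q$ containing $K$, $L$ and $\mu_p$. For each embedding $\rho$ of $L$, consider the subgroup
\[H_\rho=\{g\in G_M\mid\eta(\sigma(g))=\eta^\rho(g)\text{ for all }\eta\in H^1(L)\}.\]
We claim that $G_M=\bigcup_\rho H_\rho$. Granting this, one of the finitely many $H_\rho$ has positive Haar measure. It is then open, and the proposition follows.

Suppose that $g\in G_M$ lies in no $H_\rho$. For each $\rho$ choose $\eta_\rho\in H^1(L)$ such that the character $\delta_\rho=\eta_\rho\circ\sigma-(\eta_\rho)^\rho$ of $G_M$ does not vanish at $g$. By Chebotarev's theorem there are infinitely many primes of $M$, of degree one over $\Q$, whose Frobenius agrees with $g$ in the abelian extension cut out by the $\delta_\rho$. We choose one, with residue characteristic $l$, such that $l$ splits completely in $M$, all the $\eta_\rho$ and $\delta_\rho$ are unramified above $l$, and the conclusion of Proposition \ref{CtoPrimes} holds for $l$. Let $\Lc$ be a prime of $\Qb$ above the chosen prime, and $\phi\in G_M$ a Frobenius element at $\Lc$. Then $\delta_\rho(\phi)\neq0$ for every $\rho$.

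Let $\p$ be the restriction of $\Lc$ to $K(p)$, and $\q=\theta(\p)$. The prime $w$ of $L$ below $\q$ lies above $l$, so $w=\rho^{-1}\Lc$ for some $\rho$. Since $N\p=N\q=l$, Proposition \ref{Theta} shows that $\sigma(\phi)$ is a Frobenius element above $w$. So is $\tilde\rho^{-1}\phi\tilde\rho$. The character $\eta_\rho$ is unramified at $w$, hence takes the same value on both. This means that $\delta_\rho(\phi)=0$, a contradiction.
\end{proof}

The uniqueness of $\rho$ now forces it to be equivariant.

\begin{theorem}\label{Existence}
Let $\Omega/L$ be a Galois extension with $\Omega$ $p$-closed, and let $\sigma:G_K\to G(\Omega/L)$ satisfy $(C)$. Then there is an embedding $\tau:\Omega\inj\Qb$ with $\tau\sigma(g)=g\tau$ for all $g\in G_K$.
\end{theorem}
\begin{proof}
Let $L_1/L$ be a finite Galois subextension of $\Omega/L$, containing $\sqrt{-1}$ if $p=2$. Define $K_1$ by $G_{K_1}=\sigma^{-1}(G(\Omega/L_1))$. The induced homomorphism $G_{K_1}\to G_{L_1}(p)$ satisfies $(C)$, and its target is torsion-free. Let $\rho:L_1\inj\Qb$ and $U\subseteq G_{K_1}$ be the embedding and the open subgroup given by Proposition \ref{Abelian}.

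Fix $g\in G_K$, and let $s\in G_L$ be a lift of $\sigma(g)$. For $\eta\in H^1(L_1)$ define $\eta_s\in H^1(L_1)$ by $\eta_s(x)=\eta(s^{-1}xs)$. For $h\in g^{-1}Ug$ we have
\[\eta(\sigma(h))=\eta_s(\sigma(ghg^{-1}))=(\eta_s)^\rho(ghg^{-1})=\eta(s^{-1}\tilde\rho^{-1}g\,h\,g^{-1}\tilde\rho s).\]
Thus the embedding $g^{-1}\rho\,\sigma(g)$ of $L_1$ has the property which characterises $\rho$. It follows that $\rho\sigma(g)=g\rho$ on $L_1$.

The embeddings of $L_1$ satisfying this equation for all $g\in G_K$ therefore form a non-empty finite set. The fields $L_1$ exhaust $\Omega$, and any element of the inverse limit of these sets is an embedding $\tau$ as required.
\end{proof}

\section{Uniqueness in the relative Hom-Form}

\begin{proposition}\label{Unique}
Let $\Omega/L$ be a Galois extension with $\Omega$ $p$-closed, and $\sigma:G_K\to G(\Omega/L)$ a homomorphism. There is at most one embedding $\tau:\Omega\inj\Qb$ with $\tau\sigma(g)=g\tau$ for all $g\in G_K$. If it exists, then $\tau(L)\subseteq K$ and $\sigma$ is open.
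\end{proposition}
\begin{proof}
Let $\tau$ be such an embedding, $L_1/L$ a finite subextension of $\Omega/L$, and $\rho=\tau|_{L_1}$. Every $\eta\in H^1(L_1)$ factors through $G(\Omega/L_1)$, so $\eta\circ\sigma=\eta^\rho$ on the open subgroup $\sigma^{-1}(G(\Omega/L_1))$. By Lemma \ref{Separate} this determines $\rho$. Hence $\tau$ is unique.

An element $x\in\Omega$ is fixed by $\sigma(G_K)$ if and only if $\tau(x)\in K$. So $\tau(L)\subseteq K$, and the fixed field of $\sigma(G_K)$ is a number field.
\end{proof}

\section{A relative pro-$p$ Hom-Form}

We can now prove the first main result.

\begin{theorem}\label{Main}
Let $K$ and $L$ be number fields, $\Omega/L$ a Galois extension with $\Omega$ $p$-closed, and $\sigma:G_K\to G(\Omega/L)$ a homomorphism. Let $\sigma_p:G_K(p)\to G_L(p)$ be the induced map. The following are equivalent:
\begin{enumerate}
\item There is an embedding $\tau:\Omega\inj\Qb$ with $\tau\sigma(g)=g\tau$ for all $g\in G_K$.
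\item $\sigma$ satisfies $(C)$.
\item $\sigma_p$ respects a set of primes of positive upper density.
\item $\sigma_p$ respects a $p$-large set of primes.
\end{enumerate}
In this case $\tau$ is unique, $\tau(L)\subseteq K$, and $\sigma$ is open.
\end{theorem}
\begin{proof}
Assume 1. Let $v$ be a prime of $K$ above a prime number $l\equiv1\pmod p$, and let $w=\tau^{-1}v$. On decomposition groups, $\sigma_p$ is the natural map $G_{K_v}(p)\to G_{L_w}(p)$. Both inertia groups are isomorphic to $\Z_p$, and the first is mapped onto an open subgroup of the second. By Lemma \ref{Injective}, $\sigma_p$ respects $v$. These primes $v$ have positive density, so 3 holds.

Next, 3 implies 4 by Remark \ref{Density}, 4 implies 2 by Proposition \ref{PrimestoC}, and 2 implies 1 by Theorem \ref{Existence}. The last assertion is Proposition \ref{Unique}.
\end{proof}

\begin{corollary}\label{Isom}
Let $\Omega_K/K$ and $\Omega_L/L$ be $p$-closed Galois extensions of number fields, and let $\sigma:G(\Omega_K/K)\isomto G(\Omega_L/L)$ be an isomorphism satisfying $(C)$. There is a unique isomorphism $\tau:\Omega_L\isomto\Omega_K$ with $\sigma(g)=\tau^{-1}g\tau$ for all $g$, and $\tau(L)=K$.
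\end{corollary}
\begin{proof}
Apply Theorem \ref{Main} to the composite of $G_K\to G(\Omega_K/K)$ with $\sigma$. The image of the resulting embedding $\tau$ is fixed by $G_{\Omega_K}$, so it lies in $\Omega_K$. In the same way $\sigma^{-1}$ gives $\tau':\Omega_K\inj\Omega_L$. The maps $\tau\tau'$ and $\tau'\tau$ commute with the Galois actions, so they are the identity maps by Proposition \ref{Unique}. Finally $\tau(L)\subseteq K$ and $\tau'(K)\subseteq L$.
\end{proof}

\begin{remark}
If a full class $\mathcal C$ contains $\Z/p\Z$, then maximal pro-$\mathcal C$ extensions are $p$-closed. Corollary \ref{Isom} therefore shows that Theorem B of \cite{Shi1} holds for all number fields and all nontrivial full classes.
\end{remark}

We also obtain a rigidity statement for arbitrary isomorphisms.

\begin{corollary}\label{Frattini}
Let $K$ and $L$ be number fields. Two isomorphisms $G_K(p)\isomto G_L(p)$ which induce the same map on Frattini quotients differ by an inner automorphism.
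\end{corollary}
\begin{proof}
They differ by an automorphism $\sigma$ of $G_K(p)$ which acts trivially on $H^1(K)$. This automorphism satisfies $(C)$, so $\sigma(g)=\tau^{-1}g\tau$ for an automorphism $\tau$ of $K(p)$ with $\tau(K)=K$. For $\rho=\tau|_K$ we have $\eta^\rho=\eta$ for all $\eta\in H^1(K)$. By Lemma \ref{Separate}, $\tau\in G_K(p)$.
\end{proof}

\section{The pointed Isom-Form for totally real fields}

In this section $p$ is odd. We write the $p$-adic cyclotomic character as $\omega\kappa$, where $\omega$ has order dividing $p-1$ and $\kappa$ takes values in $1+p\Z_p$. The character $\kappa$ factors through maximal pro-$p$ quotients. The following is contained in the work of Shimizu (cf. \cite{Shi2}, Proposition 1.4 and \S2.2).

\begin{proposition}\label{Correspondence}
An isomorphism $\sigma:G_K(p)\isomto G_L(p)$ induces a bijection between the decomposition groups of the visible primes. Wild primes correspond to wild primes, and at tame primes the inertia groups correspond. Moreover $\kappa\circ\sigma=\kappa$.
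\end{proposition}
\begin{proof}
The decomposition groups in question are the maximal Demu\v{s}kin subgroups, and the wild ones are those of rank greater than $2$. For inertia, apply Proposition \ref{Theta} to $\sigma$ and $\sigma^{-1}$. If $\p$ is tame and visible, $D_\p$ acts on $I_\p$ through $\kappa$, so $\kappa\circ\sigma=\kappa$ on $D_\p$. These groups generate $G_K(p)$: a cyclic extension of degree $p$ in which all tame visible primes split would be contained in $K(\mu_p)$.
\end{proof}

We now set up the Kummer theory. Let $k$ be a number field, which will be $K$ or $L$. For a field $F\supseteq k$ we put
\[F'=F\otimes_kk(\mu_p),\qquad\HH(F)=H^1(G_F,\Z_p(\kappa))=H^1(G_F(p),\Z_p(\kappa)).\]
The last equality holds because $G_{F(p)}$ acts trivially and has no quotient of order $p$. Fix an isomorphism $\Z_p(1)\cong\Z_p(\kappa)$ over $k(\mu_p)$. The Kummer map followed by corestriction gives a homomorphism
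\[F'^\times\to\HH(F),\qquad x\mapsto[x],\]
which is functorial in the extension $F/k$. Since $[k(\mu_p):k]$ is prime to $p$, corestriction is surjective, and every element of $H^1(F)$ is the reduction modulo $p$ of some $[x]$.

A class $c\in\HH(F)$ has a well-defined value $c(g)\in\Z_p$ at each $g\in G_F(p)$ with $\kappa(g)=1$. If $F/F_0$ is Galois and $\gamma\in G_{F_0}$, then $(\gamma c)(g)=\kappa(\gamma)\,c(\gamma^{-1}g\gamma)$.

If $F$ is a finite subextension of $k(p)/k$, then $F'=F(\mu_p)$. Restriction identifies $\HH(F)$ with the $\omega$-eigenspace for $\Delta=G(F'/F)$ in $\varprojlim F'^\times/F'^{\times p^n}$, and sends $[x]$ to $\prod_{\delta\in\Delta}\delta(x)^{\omega(\delta)^{-1}}$. A class vanishes on the inertia groups above a tame prime of $F$ exactly when its valuations above that prime are zero. In particular, let $v$ be a tame visible prime of $F$, and let $\pi$ generate a positive power of a prime of $F'$ above $v$. As $v$ splits completely in $F'$, the class $[\pi]$ is ramified at $v$ and at no other tame prime.

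The next lemma is the only place where total reality is used.

\begin{lemma}\label{Real}
Let $k$ be totally real, and $F/k$ a finite Galois subextension of $k(p)/k$. Let $\gamma\in G(F/k)$ fix every visible wild prime of $F$. If $c\in\HH(F)\otimes\Q_p$ is unramified at all tame primes, then $\gamma c=c$.
\end{lemma}
\begin{proof}
We show that $\ord_u(\gamma c-c)=0$ for every prime $u$ of $F'$. For tame $u$ this follows from the hypothesis. Let $u$ be wild, and $v$ the prime of $F$ below it. If $v$ is not visible, some $\delta\neq1$ in $\Delta$ fixes $u$. Since $\omega(\delta)\neq1$, $\ord_u$ vanishes on the whole $\omega$-eigenspace. If $v$ is visible, then $\gamma$ permutes the primes of $F'$ above $v$. There are fewer than $p$ of them and $\gamma$ has $p$-power order, so $\gamma$ fixes $u$. Again $\ord_u(\gamma c-c)=0$.

By the finiteness of the class group, $\gamma c-c$ lies in the $\omega$-eigenspace of $\mathcal O_{F'}^\times\otimes\Q_p$. As $p$ is odd, $F$ is totally real and $F'$ is a CM field. Complex conjugation acts trivially on $\mathcal O_{F'}^\times\otimes\Q_p$, while $\omega$ takes the value $-1$ on it. So this eigenspace is zero.
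\end{proof}

The transcendence result we need is the $p$-adic theorem of Waldschmidt and Masser (\cite{Wal}, Th\'eor\`eme 2.1.p; see \cite{Das} for this formulation).

\begin{theorem}\label{WM}
Let $M$ be an $e\times n$ matrix with entries in $\LL$, of rank less than $en/(e+n)$. There are $P\in\mathrm{GL}_e(\Q)$ and $Q\in\mathrm{GL}_n(\Q)$ such that $PMQ$ has an $e'\times n'$ block of zeros with $e'/e+n'/n>1$.
\end{theorem}

We use it through the following consequence, which goes back to Emsalem \cite{Ems}.

\begin{lemma}\label{Hyperplane}
Let $a=(a_1,\dots,a_d)\in\C_p^d$, and let $z_1,\dots,z_n\in\LL^d$ satisfy $a\cdot z_i=0$, with $n>d(d-1)$. Then there are integers $t_i$, not all zero, such that $z=\sum t_iz_i$ satisfies
\[(f(a_1),\dots,f(a_d))\cdot z=0\]
for every $\Q$-linear map $f:\C_p\to\Q$.
\end{lemma}
\begin{proof}
We first show that, if the coordinates of $\beta\in\C_p^e$ are linearly independent over $\Q$, the solutions $y\in\LL^e$ of $\beta\cdot y=0$ form a $\Q$-vector space of dimension at most $e(e-1)$. This is clear for $e\le1$, and we argue by induction. Suppose that $M$ is a matrix whose columns are $s>e(e-1)$ independent solutions. Its rank is at most $e-1<es/(e+s)$. By Theorem \ref{WM}, some $PMQ$ has an $e'\times s'$ block of zeros with $e'>0$ and
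\[s'>s(e-e')/e\ge(e-1)(e-e').\]
The columns of $PMQ$ are independent over $\Q$. They are annihilated by $\beta P^{-1}$, whose coordinates are again independent. Deleting the zero block from the $s'$ columns which contain it, we get $s'\le(e-e')(e-e'-1)$ by induction. This is a contradiction.

Now let $\beta_1,\dots,\beta_e$ be a basis of the $\Q$-span of the $a_j$, and write $a=\sum_h\beta_hr_h$ with $r_h\in\Q^d$. The vectors $y_i=(r_h\cdot z_i)_h\in\LL^e$ satisfy $\beta\cdot y_i=0$. As $n>e(e-1)$, there is a non-trivial integral relation $\sum t_iy_i=0$. Then $r_h\cdot z=0$ for all $h$, and $(f(a_j))_j=\sum_hf(\beta_h)r_h$.
\end{proof}

\begin{proposition}\label{WildtoC}
Let $L$ be totally real, and $\sigma:G_K(p)\isomto G_L(p)$ an isomorphism. Assume that there are wild primes $\Pc$ of $K(p)$ and $\Qc$ of $L(p)$, and an element $g\neq1$ of $D_\Pc$, with $\kappa(g)=1$ and $\sigma(g)\in D_\Qc$. Then $\sigma$ satisfies $(C)$.
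\end{proposition}
\begin{proof}
We will evaluate Kummer classes at $g$ and at $\sigma(g)$. This will give arbitrarily many solutions of one linear equation in a bounded number of logarithms.

Take an open normal subgroup $V$ of $G_K(p)$ with $g\notin V$. By Remark \ref{Virtual} we may replace $K$ and $L$ by the fixed fields of $\langle g\rangle V$ and of its image; the new $L$ is still totally real. Writing $D=D_\Pc$, we may thus assume that there is $\eta\in H^1(D)$ with $\eta(g)\neq0$. Let $E$ be the completion of $K$ at $\Pc$, so that $D=G_E(p)$.

\medskip
We first construct the linear form on the side of $K$. By Proposition \ref{Structure}, $D$ is free of rank at least $2$, or Demu\v{s}kin of rank at least $3$. In either case there is a non-zero $\psi\in H^1(D)$ with $\psi(g)=0$ and $\psi\cup\eta=0$. Let $E_0/E$ be the extension cut out by $\psi$, and choose $\gamma\in D$ with $\psi(\gamma)=1$. There is a continuous function $\xi:D\to\F_p$ such that
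\[\xi(xy)=\xi(x)+\xi(y)+\psi(x)\eta(y).\]
Its restriction to $\ker\psi$ is an element of $H^1(E_0)$. Evaluating $\xi$ on both sides of $g\cdot\gamma=\gamma\cdot(\gamma^{-1}g\gamma)$ gives
\[\xi(g)-\xi(\gamma^{-1}g\gamma)=\eta(g)\neq0.\]
Since $\xi|_{\ker\psi}$ is the reduction of some $[x]$, the continuous homomorphism
\[\Lambda:E_0'^\times\to\Z_p,\qquad\Lambda(x)=[x/\gamma x](g)\]
is non-zero. It vanishes on $E'^\times$. The algebra $E_0'$ has fewer than $p$ factors, so $\gamma$ preserves each of them, and $x^p/N_{E_0'/E'}(x)$ is a unit for every $x$. Hence $\Lambda$ is non-zero on the units.

Let $\iota_1,\dots,\iota_m$ be the $\Q_p$-algebra homomorphisms $E_0'\to\C_p$. The logarithm identifies an open subgroup of the units with a lattice in $E_0'$, and the $\iota_j$ form a basis of $\Hom_{\Q_p}(E_0',\C_p)$. So there are $a_j\in\C_p$, not all zero, such that for every unit $x$
\begin{equation}\label{FormK}
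[x/\gamma x](g)=\sum_{j=1}^ma_j\log_p\iota_j(x).
\end{equation}

By Proposition \ref{GW} there is a cyclic extension $K_0/K$ of degree $p$ whose completion at $\Pc$ is $E_0$, and in which no wild prime splits. Let $N_0$ be the Galois closure of $K_0(\mu_p)$ over $\Q$. Let $l$ be a prime number which splits completely in $N_0$, and $\p$ a prime of $K(p)$ above $l$. It is tame and visible. Let $l'\neq p$ be the residue characteristic of $\q=\theta(\p)$. We will show that $l'=l$. Then $\sigma$ respects a set of positive density, and Proposition \ref{PrimestoC} completes the proof.

\medskip
We next pass to an auxiliary extension. Let $r\ge1$. As $H^1(\Q)$ is infinite, there is a $(\Z/p\Z)^r$-extension $B/\Q$ with $B\cap N_0=\Q$ in which $p$ and $l$ split completely. Put $K_1=K_0B$ and $\Gamma=G(K_1/K_0)$. Then
\[G(K_1/K)=\langle\gamma\rangle\times\Gamma\cong(\Z/p\Z)^{r+1},\]
and $\langle\gamma\rangle=G(K_1/KB)$ is the decomposition group of every wild prime. In particular $g$ fixes $K_1$, and the completion of $K_1$ at $\Pc$ is $E_0$.

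Let $L_1/L$ correspond to $K_1/K$ under $\sigma$, and identify the two Galois groups by $\sigma$. By Proposition \ref{Correspondence}, $\gamma$ fixes every visible wild prime of $L_1$, and $\sigma$ induces an equivariant isomorphism $\sigma_*:\HH(K_1)\isomto\HH(L_1)$.

Let $R$ be the completion of $L_1$ at $\Qc$, and let $\jmath_1,\dots,\jmath_{m'}$ be the $\Q_p$-algebra homomorphisms $R'\to\C_p$. We have $\sigma(g)\in G_R(p)$ and $\kappa(\sigma(g))=1$. As above, there are $a'_i\in\C_p$ such that for every unit $y$ of $R'$
\begin{equation}\label{FormL}
[y](\sigma(g))=\sum_{i=1}^{m'}a'_i\log_p\jmath_i(y).
\end{equation}
Let $n_0$ be the local degree of $L$ at $\Qc$. The decomposition group of $\Qc$ in $G(L_1/L)$ is elementary abelian, with at most $n_0+2$ generators. Hence $m'\le(p-1)n_0p^{n_0+2}$. Thus $d=m+m'$ is bounded independently of $r$ and $B$, and we fix $r$ so large that $p^r>d(d-1)$.

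\medskip
We now compare Kummer classes. Let $v$ and $w$ be the primes of $K_1$ and $L_1$ below $\p$ and $\q$. Let $\pi\in K_1'$ generate a positive power of a prime above $v$, and let $\varpi\in L_1'$ generate a positive power of a prime above $w$. By Proposition \ref{Correspondence}, both $\sigma_*[\pi]$ and $[\varpi]$ are ramified at $w$ and at no other tame prime. Since $I_\q$ is procyclic, there is $\mu\in\Q_p$ such that $\sigma_*[\pi]-\mu[\varpi]$ is unramified at all tame primes. By Lemma \ref{Real} this class is fixed by $\gamma$. With $\beta=\varpi/\gamma\varpi$ we obtain, for every $b\in\Gamma$,
\[\sigma_*[b\pi/\gamma b\pi]=\mu\,[b\beta]\quad\text{in }\HH(L_1)\otimes\Q_p.\]
The numbers $b\pi$ and $b\beta$ are units above $p$. Evaluating at $\sigma(g)$, and using (\ref{FormK}) and (\ref{FormL}), gives
\[\sum_{j=1}^ma_j\log_p\iota_j(b\pi)-\sum_{i=1}^{m'}\mu a'_i\log_p\jmath_i(b\beta)=0\qquad(b\in\Gamma).\]
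These are $p^r$ solutions in $\LL^d$ of one linear equation. We apply Lemma \ref{Hyperplane}, with a map $f$ which does not vanish on all the $a_j$, and clear denominators. We get integers $t_b$, not all zero, integers $e_j$, not all zero, and integers $e'_i$, such that
\begin{equation}\label{Relation}
\prod_{b,j}\iota_j(b\pi)^{t_be_j}\cdot\prod_{b,i}\jmath_i(b\beta)^{t_be'_i}
\end{equation}
has logarithm zero. It is therefore a root of unity.

\medskip
It remains to look at the valuations of (\ref{Relation}) above $l$. The embeddings $\iota_j\circ b$ of $K_1'$ are pairwise distinct. Indeed, $\iota_j\circ b$ induces on $K_1$ the prime $b^{-1}(\Pc|_{K_1})$, which determines $b$ because wild primes split completely in $K_1/K_0$. For fixed $b$ they differ because $K_1'$ is dense in $E_0'$.

The prime $l$ splits completely in $K_1'\subseteq N_0B$. So the images of $\pi$ under distinct embeddings have non-empty and pairwise disjoint supports, all lying above $l$. Hence the first product in (\ref{Relation}) has non-zero valuation at some prime above $l$. The second product is a unit at all primes not above $l'$. We conclude that $l=l'$.
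\end{proof}

Together with Corollary \ref{Isom}, this gives the second main result. We state it for arbitrary $p$-closed extensions; the version in the introduction is the case $\Omega_K=K(p)$, $\Omega_L=L(p)$.

\begin{theorem}\label{MainReal}
Let $p$ be odd, and let $K$ and $L$ be number fields, one of which is totally real. Let $\Omega_K/K$ and $\Omega_L/L$ be $p$-closed Galois extensions, $\sigma:G(\Omega_K/K)\isomto G(\Omega_L/L)$ an isomorphism, and $\sigma_p:G_K(p)\isomto G_L(p)$ the induced isomorphism. The following are equivalent:
\begin{enumerate}
\item There is an isomorphism $\tau:\Omega_L\isomto\Omega_K$ with $\sigma(g)=\tau^{-1}g\tau$ for all $g$.
\item There are wild primes $\Pc$ of $K(p)$ and $\Qc$ of $L(p)$ such that $\sigma_p(D_\Pc)\cap D_\Qc$ is not procyclic.
\end{enumerate}
In this case $\tau$ is unique, and $\tau(L)=K$.
\end{theorem}
\begin{proof}
If 1 holds, then $\sigma_p(D_\Pc)=D_{\tau^{-1}\Pc}$ for any wild $\Pc$, and this group has rank at least $2$.

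Assume 2. Replacing $\sigma$ by its inverse if necessary, we may assume that $L$ is totally real. The group $D_\Pc\cap\sigma_p^{-1}(D_\Qc)$ is not procyclic, so $\kappa$ is not injective on it. By Proposition \ref{WildtoC}, $\sigma_p$ satisfies $(C)$, and hence so does $\sigma$. Corollary \ref{Isom} gives 1 and the last assertion.
\end{proof}

\begin{remark}\label{Open}
Condition 2 is automatic if $K$ has a visible wild prime, by Proposition \ref{Correspondence}. Otherwise, for instance when $p$ is unramified in $K$, the wild decomposition groups are free pro-$p$ groups, and we know no group-theoretic description of them. We therefore cannot exclude an isomorphism $G_K(p)\isomto G_L(p)$, with $K$ totally real, which does not come from the fields. By Theorems \ref{Main} and \ref{MainReal}, such an isomorphism would change the residue characteristic of every tame visible prime outside a set of density zero. It would also carry each wild decomposition group to a group whose intersection with every wild decomposition group is procyclic.
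\end{remark}

\end{document}
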